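\documentclass[10pt, oneside]{article}
\usepackage{times, geometry, amsmath, amssymb, amsthm, titlesec, hyperref}
\titlelabel{\thetitle.\quad}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tmax}{\mathcal{T}_{\max}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ovB}{\overline{\mathbb{B}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}

\title{A Schwarz Lemma Proof of Pseudolocality\\ on Large Hyperbolic Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

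\begin{abstract}
McLeod proved that a complete Ricci flow on a surface which starts almost hyperbolic on a ball of large radius $R$ stays almost hyperbolic at the centre until time $e^{cR}$, for some small $c>0$. We give a short proof that needs neither a prior pseudolocality theorem nor an iteration in time. It applies a Schwarz lemma to a geometric mean of the metrics along the flow. The same argument removes the hypothesis on the initial curvature and gives a time of the optimal order $e^R$.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

On a smooth surface $\m$, a Ricci flow is a smooth family of Riemannian metrics $g(t)$, $t\in[0,T]$, solving
\begin{equation}\label{rf}
\frac{\partial g}{\partial t}=-2\Ric_{g(t)}=-2\K_{g(t)}\,g(t),
\end{equation}
where $\K$ is the Gauss curvature. The flow is complete if every $g(t)$ is complete.

Perelman discovered that an almost Euclidean region is shielded for a definite time from whatever the flow does elsewhere; see Section 10 of \cite{Per}. For surfaces, Chen used a blow-up argument to obtain the following form of this pseudolocality principle.

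\begin{theorem}[From Proposition 3.9 in \cite{Chen}]\label{chen_pseudo}
For each $v>0$ there is $\tau(v)>0$ with the following property. Let $g(t)$, $t\in[0,T]$, be a Ricci flow on a surface $\m$ with $\B_{g(t)}(y,r)\subset\subset\m$ for every $t$. If $\B_{g(0)}(y,r)$ has $g(0)$-area at least $vr^2$, and $|\K_{g(0)}|\le r^{-2}$ on it, then $|\K_{g(t)}(y)|\le 2r^{-2}$ for $0\le t\le\min\{T,\tau(v)r^2\}$.
\end{theorem}

A flat ball of radius $R$ therefore protects its centre for a time of order $R^2$. McLeod \cite{McL} showed that a hyperbolic ball does so for an exponentially long time. A complete hyperbolic metric expands by the factor $1+2t$ under the flow, so his results concern the curvature of $\frac{g(t)}{1+2t}$. We prove his two main theorems in the following stronger form.

\begin{theorem}[\textbf{Optimal control time for a hyperbolic initial ball}]\label{exact}
For every $\al\in(0,1]$ there is $\Lambda=\Lambda(\al)>0$ with the following property.

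Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow on a surface $\m$, and let $x\in\m$ and $R\ge\Lambda$. If $(\B_{g(0)}(x,R),g(0))$ is isometric to a hyperbolic disc of radius $R$, then
\[
\Big|\K_{\frac{g(t)}{1+2t}}(x)+1\Big|\le\al\qquad\text{for}\qquad 0\le t\le\Tmax:=\min\{T,e^{R-\Lambda}\}.
\]
\end{theorem}

\begin{theorem}[\textbf{Optimal control time for an almost-hyperbolic initial ball}]\label{almost}
For every $\al\in(0,1]$ and $\de>0$ there are $b=b(\al,\de)\in(0,\frac12]$ and $\Lambda=\Lambda(\al,\de)>0$ with the following property.

Let $(\m,\cH)$ be a surface containing a ball $\B_\cH(x,R)$, with $R\ge\Lambda$, that is isometric to a hyperbolic disc of radius $R$. Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow on $\m$ such that, on this ball, $g(0)$ is conformal to $\cH$ and
\begin{equation}\label{close}
(1-b)\cH\le g(0)\le(1+b)\cH.
\end{equation}
Then
\[
\Big|\K_{\frac{g(t)}{1+2t}}(x)+1\Big|\le\al\qquad\text{for}\qquad \de\le t\le\Tmax:=\min\{T,e^{R-\Lambda}\}.
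\]
\end{theorem}

\begin{remark}
For any $c\in(0,1)$ we have $e^{R-\Lambda}\ge e^{cR}$ once $R\ge\Lambda/(1-c)$. Hence Theorems 1.2 and 1.6 of \cite{McL} follow, with any exponent $c<1$. The second of these also assumes $|\K_{g(0)}|\le2$ on the ball, which we do not need. As in \cite{McL}, the flow may have unbounded curvature.
\end{remark}

\begin{remark}
The order $e^R$ is optimal. A hyperbolic disc of radius $R$ has area $2\pi(\cosh R-1)<\pi e^R$, so it can be closed up to a smooth sphere of area less than $\pi e^R$. By the theorems of Hamilton \cite{Ham} and Chow \cite{Chow}, the flow of this sphere shrinks to a round point before time $e^R/8$. Its curvature is positive everywhere shortly before it does so.
\end{remark}

\begin{remark}
McLeod also gives a variant for incomplete flows in which suitable balls remain relatively compact. We recover it as Theorem \ref{incomplete}. That is the only place where we use Theorem \ref{chen_pseudo}, and Theorems \ref{exact} and \ref{almost} do not depend on it.
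\end{remark}

The only earlier proof we know is the one in \cite{McL}. It passes back and forth between curvature and metric. A curvature bound allows Theorem \ref{chen_pseudo} to control the metric for a short time, barriers improve that control on a smaller ball, and parabolic regularity restores the curvature bound. The flow is then rescaled and the cycle is repeated, a number of times proportional to $R$.

We bound the metric directly at each time. Upper bounds are local and easy, so the difficulty is a lower bound. The Ricci tensor of a surface is an affine function of the logarithm of the conformal factor. Integrating \eqref{rf} therefore shows that the geometric mean $\bar g$ of the flow over $[0,t]$ satisfies
\[
2t\,\Ric_{\bar g}=g(0)-g(t).
\]
In this elliptic equation $g(0)/2t$ is a source of positive curvature, whose mass on the ball is of order $e^R/t$. A Schwarz lemma turns a large source into a lower bound for the metric (Lemma \ref{source}). It follows that $\frac{g(t)}{1+2t}$ is comparable to the hyperbolic metric while $e^R/t$ is large (Lemma \ref{rough}). We then use the maximum principle once to improve comparability to closeness (Lemma \ref{sharp}), and interior estimates once to control the curvature (Lemma \ref{curv}).

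Several ideas come from earlier work. Giesen and Topping \cite{GT1,GT2} bounded two-dimensional flows from below by combining Yau's Schwarz lemma \cite{Yau78} with the estimate $\K\ge-\frac1{2t}$. The logarithm of $\bar g$ is a normalised K\"ahler--Ricci potential, which Topping and Yin \cite{TY} have used on noncompact surfaces. Mixing $g(t)$ with $\bar g$ is an elliptic counterpart of Song and Tian's lower bound for the volume form on compact K\"ahler manifolds; see \cite{ST} and Section 3.3 of \cite{GZ}. The observation that rough bounds on a large hyperbolic ball improve at its centre is McLeod's, from Lemma 3.1 of \cite{McL}. Our barriers differ from his in being independent of time. Lemma \ref{curv} is a standard regularity statement, corresponding to Lemmas 3.2 and 3.3 of \cite{McL}. No result of \cite{McL} is assumed.

Section \ref{prelim} fixes notation and states the results we quote. The four lemmata are proved in Section \ref{lemmata}, and the theorems in Section \ref{time}.

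\section{Preliminary Material}\label{prelim}

For a metric $g$ on a surface and a smooth function $f$ we have
\begin{equation}\label{conf}
\Ric_{e^fg}=\Ric_g-\tfrac12(\Delta_gf)\,g,
\end{equation}
and the tensor $(\Delta_gf)\,g$ depends only on the conformal class of $g$.

Write $\D_r:=\{|z|<r\}$ and $q:=1-|z|^2$. The Poincar\'e metric on $\D:=\D_1$ is $h:=4q^{-2}|dz|^2$. We have $\B_h(0,R)=\D_{\tanh(R/2)}$, with $q=\cosh^{-2}(R/2)$ on its boundary, and
\begin{equation}\label{q}
\Delta_hq=-q^2,\qquad|\nabla q|_h\le q,\qquad\Delta_h\log q=-1.
\end{equation}
We identify the ball in our theorems with $(\B_h(0,R),h)$. The point $x$ then becomes $0$, since no other point can be joined to every point of the disc by a path of length less than $R$.

Given a Ricci flow conformal to $h$ on part of $\D$, define $w$ by
\[
g(t)=(1+2t)\,w\,h.
\]
By \eqref{rf} and \eqref{conf},
\begin{gather}
(1+2t)\,\partial_tw=\Delta_h\log w+2(1-w),\label{weq}\\
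\K_{\frac{g(t)}{1+2t}}+1=-\tfrac12(1+2t)\,\partial_t\log w.\label{Keq}
\end{gather}
These formulae use only that $\K_h=-1$. We state our lemmata at the origin, but since $(\D,h)$ is homogeneous they apply to balls with any centre.

We quote four standard results.

\begin{theorem}[Lower curvature bound; Corollary 2.3(i) in \cite{Chen}]\label{chen_lower}
A complete Ricci flow $g(t)$, $t\in[0,T]$, on a surface satisfies $\K_{g(t)}\ge-\frac1{2t}$ for $t>0$.
\end{theorem}

Unlike Theorem \ref{chen_pseudo}, this is a direct application of the maximum principle with a cut-off function.

\begin{theorem}[Omori--Yau maximum principle; \cite{Omo,Yau75}]\label{oy}
On a complete surface with curvature bounded below, let $f$ be smooth and bounded below. Then there are points $y_k$ with $f(y_k)\to\inf f$, $|\nabla f|(y_k)\to0$ and $\liminf\Delta f(y_k)\ge0$.
\end{theorem}

\begin{theorem}[Koebe's quarter and distortion theorems; Chapter 2 of \cite{Dur}]\label{koebe}
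Let $\zeta:\D_{1/2}\to\mathbb{C}$ be holomorphic and injective, with $\zeta(0)=0$ and $\zeta'(0)=1$. Then $\zeta(\D_{1/4})\supset\D_{1/16}$, and $|\zeta'|\le12$ on $\D_{1/4}$.
\end{theorem}

\begin{theorem}[Interior estimates; \cite{KS} and Theorem IV.10.1 in \cite{LSU}]\label{pde}
Let $u$ be a bounded smooth solution of $\partial_su=a\Delta u-\beta u$ on $\D_r\times[-\tau,0]$, where $\Delta$ is the Euclidean Laplacian, $\Gamma^{-1}\le a\le\Gamma$ and $|\beta|\le\Gamma$. Put $Q:=\D_{r/2}\times[-\tau/2,0]$.
\begin{enumerate}
\item[(i)] There are $\kappa\in(0,1)$ and $C$, depending only on $r$, $\tau$ and $\Gamma$, such that the parabolic $\kappa$-H\"older norm of $u$ on $Q$ is at most $C\sup|u|$.
\item[(ii)] If the parabolic $\kappa$-H\"older norms of $a$ and $\beta$ on $Q$ are at most $\Gamma'$, then $|\partial_su(0,0)|\le C'\sup|u|$, where $C'=C'(r,\tau,\Gamma,\Gamma')$.
\end{enumerate}
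\end{theorem}

Yau's proof of his Schwarz lemma, as presented in Appendix B of \cite{GT1}, gives the following comparison principle.

\begin{lemma}[Elliptic comparison]\label{yau}
Let $\gamma$ be a complete metric on a surface with curvature bounded below. If $\sigma$ is a metric conformal to $\gamma$ and $\Ric_\sigma+\sigma\le\Ric_\gamma+\gamma$, then $\sigma\le\gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{yau}]
Write $\sigma=f^{-2}\gamma$ with $f>0$. By \eqref{conf} the hypothesis reads $\Delta_\gamma\log f\le1-f^{-2}$, that is,
\[
f\Delta_\gamma f-|\nabla f|_\gamma^2\le f^2-1.
\]
Evaluating along the sequence from Theorem \ref{oy} gives $\inf f\ge1$.
\end{proof}

\section{Hyperbolic Comparison Lemmata}\label{lemmata}

The first lemma concerns a single metric. We write $\one_E$ for the indicator function of a set $E$.

\begin{lemma}[Schwarz lemma with a source]\label{source}
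There is a universal $C_0\ge1$ with the following property. Let $(\m,\gamma)$ be a complete surface, and let $\Omega\subset\m$ be an open set conformally identified with $\B_h(0,R)$, where $R\ge3$. Suppose that, for some $\lambda\ge C_0e^{-R}$,
\begin{equation}\label{source_hyp}
\Ric_\gamma+\gamma\ge\lambda\one_\Omega\,h\qquad\text{on }\m.
\end{equation}
Then $\gamma\ge C_0^{-1}(1+\lambda)\,h$ at the origin.
\end{lemma}

We compare $\gamma$ with a metric on the sphere that is hyperbolic away from a small disc about the origin. A bounded conformal factor moves the positive curvature from that disc to the edge of $\Omega$. There it is spread over an area of order $e^R$, and the source absorbs it.

\begin{proof}[Proof of Lemma \ref{source}]
Pass to the universal cover of the component containing $\Omega$, keeping one lift of $\Omega$. This preserves \eqref{source_hyp}. By uniformisation we may then regard $\m$ as a domain in the Riemann sphere $\Sph$, with coordinate $\zeta$. After a M\"obius transformation and possibly a reflection, $\zeta=\zeta(z)$ satisfies the hypotheses of Theorem \ref{koebe} on $\{|z|<\frac12\}\subset\subset\Omega$. Hence $V:=\{|\zeta|<\frac1{16}\}$ lies in $\{|z|<\frac14\}$. Moreover $|d\zeta|^2\le36h$ on $V$, and $|d\zeta|^2=\frac14h$ at the origin.

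Fix, once and for all, a smooth conformal metric $\sigma_0$ on $\Sph$ that agrees outside $V$ with the Poincar\'e metric of the disc $\{|\zeta|>\frac1{32}\}\cup\{\infty\}$. Fix also a smooth $\chi:\Sph\to[0,1]$ supported in $V$ with $\chi(0)=1$. The bounds on $|d\zeta|^2$ give a universal $A\ge1$ such that
\begin{equation}\label{A}
\Ric_{\sigma_0}+\sigma_0\le A\one_Vh,\qquad
\sigma_0+|\Delta_h\chi|\,h\le Ah\ \text{ on }V,\qquad
\sigma_0\ge A^{-1}h\ \text{ at }0.
\end{equation}

Next we cut off $q$ near $\partial\Omega$. Fix a smooth convex function $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta'=1$ on $[2,\infty)$. Set $\eta:=4e^{-R}$ and $\phi:=\eta\,\theta(q/\eta)$, so that $0\le\phi\le1$. Since $\cosh^{-2}(R/2)<\eta$, the function $\phi$ has compact support in $\Omega$, and we extend it to $\m$ by zero. The factor $\theta''(q/\eta)$ vanishes unless $q\le2\eta$, while on $V$ we have $q>\frac{15}{16}>2\eta$. So \eqref{q} gives, on $\Omega$,
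\begin{equation}\label{phi}
\Delta_h\phi\le-\theta'(q/\eta)\,q^2+\eta^{-1}\theta''(q/\eta)\,q^2\le-\tfrac12\one_V+Be^{-R},\qquad B:=16\max\theta''.
\end{equation}

Now let $\mu:=\lambda/(2A)$, and define on $\m$ the metric
\[
\sigma:=(1+\mu)^\chi\,e^{-4A\phi}\,\sigma_0\ \le\ (1+\mu\one_V)\,\sigma_0.
\]
Using \eqref{conf} and $\log(1+\mu)\le\mu$, and then \eqref{A} and \eqref{phi}, we find
\begin{align*}
\Ric_\sigma+\sigma&\le\big[\Ric_{\sigma_0}+\sigma_0+2A(\Delta_h\phi)h\big]+\mu\one_V\big[\sigma_0+|\Delta_h\chi|\,h\big]\\
&\le\big(2ABe^{-R}+\tfrac12\lambda\big)\one_\Omega\,h.
\end{align*}
Take $C_0:=\max\{4AB,\,2A^2e^{4A}\}$. Then the last expression is at most $\lambda\one_\Omega h$, so Lemma \ref{yau} gives $\gamma\ge\sigma$. At the origin, $\sigma\ge(1+\mu)e^{-4A}A^{-1}h\ge C_0^{-1}(1+\lambda)h$.
\end{proof}

Applied to a geometric mean of the flow, this reaches times of order $e^R$ in one step.

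\begin{lemma}[Rough bounds for an exponential time]\label{rough}
There is a universal $C_1\ge4$ with the following property. Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow on a surface $\m$, and let $\Omega\subset\m$ be an open set conformally identified with $\B_h(0,R)$, where $R\ge3$. If $\frac12h\le g(0)\le\frac32h$ on $\Omega$, then
\[
C_1^{-1}\le w(0,t)\le4\qquad\text{for}\qquad0\le t\le\min\{T,e^R/C_1\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rough}]
The Poincar\'e metric $h_*:=16(1-4|z|^2)^{-2}|dz|^2$ of $\D_{1/2}$ satisfies $h_*\ge4h$, with equality at $0$. Write $g(t)=(1+2t)w_*h_*$. Then $w_*\le1$ at $t=0$, and $w_*$ extends continuously by zero to $|z|=\frac12$. Equation \eqref{weq}, with $h_*$ in place of $h$, rules out an interior maximum greater than $1$ at a positive time. Thus $w_*\le1$, and $w(0,t)\le4$ for all $t\in[0,T]$.

For the lower bound take $C_1:=256C_0^2$. The case $t=0$ is immediate, so fix $t>0$ in the stated range. Define conformal metrics on $\m$ by
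\[
\bar g:=\exp\Big(\frac1t\int_0^t\log\frac{g(\tau)}{g(t)}\,d\tau\Big)\,g(t)\qquad\text{and}\qquad\gamma:=\frac1t\sqrt{\bar g\,g(t)},
\]
where ratios and means of metrics are those of their conformal factors. By Theorem \ref{chen_lower}, $g(\tau)/\tau$ is nonincreasing, so $g(\tau)\ge\frac\tau t\,g(t)$ for $\tau\le t$. Since $\frac1t\int_0^t\log\frac\tau t\,d\tau=-1$, we get $\bar g\ge g(t)/e$. Hence $\gamma\ge\frac{g(t)}{2t}$, and in particular $\gamma$ is complete.

By \eqref{conf} and \eqref{rf},
\[
\Ric_{\bar g}=\frac1t\int_0^t\Ric_{g(\tau)}\,d\tau=\frac{g(0)-g(t)}{2t}.
\]
Using Theorem \ref{chen_lower} once more,
\[
\Ric_\gamma=\tfrac12\Ric_{\bar g}+\tfrac12\Ric_{g(t)}\ge\frac{g(0)}{4t}-\frac{g(t)}{2t}\ge\frac1{8t}\one_\Omega\,h-\gamma.
\]
So Lemma \ref{source} applies with $\lambda=\frac1{8t}\ge C_0e^{-R}$. At the origin it gives
\[
\sqrt{\bar g\,g(t)}=t\gamma\ge\frac{t+\frac18}{C_0}\,h\ge\frac{1+2t}{8C_0}\,h.
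\]
The upper bound already proved gives $\bar g\le4(1+2t)h$ at the origin. Therefore $w(0,t)\ge1/(256C_0^2)$.
\end{proof}

The remaining two lemmata are local. In the first, the radius $L$ does not depend on the length of the time interval.

\begin{lemma}[Rough bounds improve at the centre]\label{sharp}
Given $b\in(0,\frac12]$ and $C>1$, define $L=L(b,C)>0$ by $\cosh^{4b}(L/2)=C$. Consider a Ricci flow conformal to $h$ with $C^{-1}\le w\le C$ on $\ovB_h(0,L)\times[t_0,t_1]$, where $t_0\ge0$. If $|w-1|\le b$ on this ball at time $t_0$, then $|w(0,t)-1|\le b$ for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sharp}]
We have $q\le1$ everywhere and $q^{2b}=C^{-1}$ on $\partial\B_h(0,L)$. Hence
\begin{equation}\label{barriers}
wq^{2b}\le1+b\qquad\text{and}\qquad wq^{-2b}\ge1-b
\end{equation}
on the parabolic boundary. At a maximum of $wq^{2b}$ off that boundary we have $\partial_tw\ge0$ and, by \eqref{q}, $\Delta_h\log w\le2b$. So \eqref{weq} gives $wq^{2b}\le w\le1+b$ there. At a minimum of $wq^{-2b}$ off that boundary we have $\partial_tw\le0$ and $\Delta_h\log w\ge-2b$, so $wq^{-2b}\ge w\ge1-b$ there. Thus \eqref{barriers} holds everywhere, and the claim follows because $q(0)=1$.
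\end{proof}

\begin{lemma}[From the metric to the curvature]\label{curv}
For each $\de>0$ there is $C_\de\ge2$ with the following property. Consider a Ricci flow conformal to $h$ with $|w-1|\le b\le\frac12$ on $\B_h(0,1)\times[0,T]$. Then
\[
\Big|\K_{\frac{g(t)}{1+2t}}(0)+1\Big|\le C_\de\,b\qquad\text{for}\qquad\de\le t\le T.
\]
If $g(0)=h$ on $\B_h(0,1)$, the same estimate holds for $0\le t\le T$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{curv}]
Put $u:=\log w$, so that $|u|\le2b\le1$, and use the time variable $s:=\frac12\log(1+2t)$. By \eqref{Keq}, the quantity to be estimated is $\frac12|\partial_su|$. Equation \eqref{weq} becomes
\begin{equation}\label{ueq}
\partial_su=a\Delta u-\beta u,\qquad a:=\tfrac14q^2e^{-u},\qquad\beta:=2\int_0^1e^{-\xi u}\,d\xi.
\end{equation}
Let $\tau:=\frac12\log(1+2\de)$. If $t\ge\de$, then $u$ is defined on $\B_h(0,1)\times[s-\tau,s]$, where $a$, $a^{-1}$ and $\beta$ have universal bounds. Theorem \ref{pde}(i) bounds the H\"older norm of $u$ on the smaller cylinder in terms of $\de$ alone, and hence those of $a$ and $\beta$. Theorem \ref{pde}(ii) then gives $|\partial_su(0,s)|\le C_\de\,b$.

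If $g(0)=h$, then $u$ vanishes at $s=0$. Differentiating \eqref{ueq} repeatedly shows that all its derivatives vanish there too. So $u$ extends by zero to a smooth solution for $s<0$, and the same argument applies at every $t\in[0,T]$.
\end{proof}

\section{Optimal Time Control}\label{time}

The two main theorems now follow by applying Lemmas \ref{rough}, \ref{sharp} and \ref{curv} in turn.

\begin{proof}[Proof of Theorems \ref{exact} and \ref{almost}]
Given $\al$ and $\de$, set
\[
b:=\al/C_\de,\qquad L:=L(b,C_1),\qquad\Lambda:=L+4+\log C_1,
\]
and assume the hypotheses of Theorem \ref{almost}. For each $y\in\B_h(0,L+1)$, the ball $\B_h(y,R-L-1)$ lies in $\B_h(0,R)$ and has radius at least $3$. Since $\Tmax\le e^{R-L-1}/C_1$, Lemma \ref{rough} applied on these balls gives
\[
C_1^{-1}\le w\le C_1\qquad\text{on }\B_h(0,L+1)\times[0,\Tmax].
\]
By \eqref{close} and Lemma \ref{sharp}, applied about each point of $\B_h(0,1)$,
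\[
|w-1|\le b\qquad\text{on }\B_h(0,1)\times[0,\Tmax].
\]
Lemma \ref{curv} now gives Theorem \ref{almost}. For Theorem \ref{exact}, take $\cH:=g(0)$ and $\de:=1$, and use the last sentence of Lemma \ref{curv}.
\end{proof}

We close with the variant for incomplete flows. Here Lemma \ref{rough} is unavailable, so we follow McLeod in drawing the rough bounds inductively from Theorem \ref{chen_pseudo}. Lemmas \ref{sharp} and \ref{curv} make the induction brief.

\begin{theorem}[Incomplete flows; Theorem 4.1 in \cite{McL}]\label{incomplete}
There is a universal $\ep>0$ such that for every $\al\in(0,1]$ and $\de\in(0,\ep)$ there are $b,\Lambda>0$ with the following property.

Let $R\ge\Lambda$, and put $N:=\lfloor R/\Lambda\rfloor$ and $t_l:=\frac12\big((1+2\ep)^l-1\big)$. Let $(\m,\cH)$, $x$ and $g(t)$ be as in Theorem \ref{almost}, except that the flow need not be complete. Assume instead that $|\K_{g(0)}|\le2$ on $\B_\cH(x,R)$, and that
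\[
\B_{g(t)}\big(y,(1+2\ep)^{l/2}\big)\subset\subset\m\qquad\text{for all }l\in\mathbb{N}_0,\ y\in\B_\cH(x,R-l\Lambda),\ t\in[0,T].
\]
Then $\big|\K_{\frac{g(t)}{1+2t}}+1\big|\le\al$ on $\ovB_\cH(x,R-N\Lambda)$ for $\de\le t\le\min\{T,t_N\}$. If $g(0)=\cH$ on $\B_\cH(x,R)$, this holds for $0\le t\le\min\{T,t_N\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{incomplete}]
Suppose a conformal metric $g$ satisfies $\frac12h\le g\le\frac32h$ on $\B_h(y,1)$. Then $\B_h(y,\frac14)\subset\B_g(y,\frac12)\subset\B_h(y,1)$, so $\B_g(y,\frac12)$ has area at least $\frac\pi{32}$. Accordingly, with $\tau(\cdot)$ from Theorem \ref{chen_pseudo}, set
\[
\ep:=\tfrac14\tau\big(\tfrac\pi8\big),\qquad C_2:=2e^{18\ep},\qquad b:=\al/C_\de,\qquad\Lambda:=L(b,C_2)+2,\qquad R_l:=R-l\Lambda.
\]
Suppose that $l<N$, that $t_l<T$, and that
\begin{equation}\label{ind}
|w-1|\le b\ \text{ on }\B_h(0,R_l)\times[0,t_l],\qquad\Big|\K_{\frac{g(t_l)}{1+2t_l}}\Big|\le2\ \text{ on }\B_h(0,R_l).
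\end{equation}
For $l=0$ this holds by hypothesis. Put $t':=\min\{T,t_{l+1}\}$.

The Ricci flow $\tilde g(\rho):=(1+2t_l)^{-1}g\big(t_l+(1+2t_l)\rho\big)$ satisfies the hypotheses of Theorem \ref{chen_pseudo}, with $r=\frac12$ and $v=\frac\pi8$, at every point of $\B_h(0,R_l-1)$. So $|\K_{\tilde g(\rho)}|\le8$ on this ball for all $\rho\le\ep$ at which the flow is defined. At the corresponding times $t\in[t_l,t']$ we have $\tilde g(\rho)=(1+2\rho)\,w\,h$. Integrating \eqref{rf} therefore gives $C_2^{-1}\le w\le C_2$ on $\B_h(0,R_l-1)\times[t_l,t']$.

Lemma \ref{sharp} and \eqref{ind} now give $|w-1|\le b$ on $\B_h(0,R_{l+1}+1)\times[0,t']$. By Lemma \ref{curv},
\[
\Big|\K_{\frac{g(t)}{1+2t}}+1\Big|\le\al\qquad\text{on }\ovB_h(0,R_{l+1})
\]
for $\de\le t\le t'$, and for $0\le t\le t'$ if $g(0)=h$. If $t'=T$ or $l+1=N$, this proves the theorem. Otherwise $t'=t_{l+1}\ge\ep>\de$, and since $\al\le1$ we obtain \eqref{ind} for $l+1$.
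\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{Chow} B. Chow, \emph{The Ricci flow on the 2-sphere}, J. Differential Geom. \textbf{33} (1991), 325--334.

\bibitem{Dur} P. L. Duren, \emph{Univalent Functions}, Grundlehren Math. Wiss. \textbf{259}, Springer, 1983.

\bibitem{GT1} G. Giesen and P. M. Topping, \emph{Ricci flow of negatively curved incomplete surfaces}, Calc. Var. Partial Differential Equations \textbf{38} (2010), 357--367.

\bibitem{GT2} G. Giesen and P. M. Topping, \emph{Existence of Ricci flows of incomplete surfaces}, Comm. Partial Differential Equations \textbf{36} (2011), 1860--1880.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler--Ricci flow}, J. Reine Angew. Math. \textbf{729} (2017), 275--304; arXiv:1306.4089.

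\bibitem{Ham} R. S. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. \textbf{71} (1988), 237--262.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. \textbf{16} (1981), 151--164.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. \textbf{23}, Amer. Math. Soc., 1968.

\bibitem{McL} A. D. McLeod, \emph{Improved pseudolocality on large hyperbolic balls}, Comm. Anal. Geom. \textbf{30} (2022), 2285--2314; arXiv:1807.09005.

\bibitem{Omo} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

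\bibitem{ST} J. Song and G. Tian, \emph{The K\"ahler--Ricci flow through singularities}, Invent. Math. \textbf{207} (2017), 519--595.

\bibitem{TY} P. M. Topping and H. Yin, \emph{Uniqueness of Ricci flows from nonatomic Radon measures on Riemann surfaces}, arXiv:2306.08398.

\bibitem{Yau75} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\bibitem{Yau78} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\end{thebibliography}

\end{document}
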